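\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{coroa}{Corollary A}
\newtheorem*{corob}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\title{A support theorem for L\'evy-type processes}
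\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We characterize the topological support, in Skorokhod space, of every L\'evy-type process with a continuous generator and a well-posed martingale problem. A Gaussian part is allowed, and no non-degeneracy, scaling or Lipschitz condition is imposed. An open set of paths has positive probability if and only if it contains a smooth tube satisfying a pointwise boundary condition of Fichera type. When the covariance is $C^1$ and the generalized drift is regular, we deduce a theorem of Stroock--Varadhan form: the support is the closure of an explicit set of controlled paths with finitely many jumps. This extends the descriptions of Simon and Kulik for L\'evy-driven equations, applies to symmetric kernels, stable-like processes and affine processes, and yields a sharp strong maximum principle. Some regularity is needed for this form: for an It\^o equation with smooth coefficients, the paths with finitely many jumps need not be dense in the support.
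\end{abstract}

\noindent{\bf Keywords:} L\'evy-type process -- Martingale problem -- Strong maximum principle -- Support -- Viability.

\smallskip
\noindent{\bf MSC 2020:} 60J76, 60H10, 60G51, 35B50

\section{Introduction}

The theorem of Stroock and Varadhan \cite{SV} identifies the support of a diffusion with the closure of the trajectories of a control system. Its analogue for jump processes is delicate when the small jumps have infinite variation, because suppressing them releases an infinite compensator. The first results, due to Kunita \cite{Kun}, Simon \cite{Si00} and Ishikawa \cite{Is}, required either finite variation or special properties of the L\'evy measure. In \cite{Si03}, Simon treated all Marcus equations driven by a L\'evy process with finite $p$-variation, $p<2$. His answer involves two objects: a generalized drift, and the subspace of directions in which the jumps have infinite variation. He left open the case of a Gaussian part and that of multidimensional It\^o equations. The most general result known to us is due to Kulik \cite{Kul}. By a change of measure, he treats pure jump It\^o equations with Lipschitz coefficients whose jump coefficient is
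\begin{equation}\label{eq:lin}
c(x,u)=\gamma(x)u+r(x,u),
\end{equation}
where $u$ is finite-dimensional and $r$ is absolutely integrable near $u=0$.

In the infinite variation case, these results concern small jumps which act, to first order, through finitely many Lipschitz vector fields. This leaves out processes with a variable index or a state-dependent intensity, branching and affine processes, and processes known only through a martingale problem. The aim of this paper is to describe the support in terms of the generator alone, for all L\'evy-type processes.

It turns out that the customary form of the answer is impossible in this generality. The results above describe the support as the closure of a set of paths with finitely many jumps. In Example \ref{ex:counter} we give an It\^o equation with smooth coefficients for which no such set exists. We therefore replace paths by tubes. Theorem \ref{th:tube} says that an open set of paths is charged if and only if it contains a tube which can be re-entered from each of its boundary points. The condition is deterministic and pointwise. It involves the jump kernel only through its support and its first moments in certain directions. The theorem assumes nothing beyond continuity of the generator and well-posedness.

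Theorem \ref{th:skel} returns to paths. It gives the Stroock--Varadhan form as soon as the admissible velocities are generated by regular vector fields, a hypothesis which for diffusions reduces to the regularity of the Stratonovich drift. It covers Kulik's equations with an additional Gaussian part, Marcus equations driven by an arbitrary L\'evy process, symmetric kernels, stable-like kernels of variable index, and conservative affine processes on $\R_+^m\times\R^n$. It also identifies the set on which the maximum of a subsolution propagates.

The proofs use neither an approximation of the noise nor a change of measure. The central step shows that the points from which a target can be reached with positive probability are exactly those at which some smooth, compactly supported subsolution is positive. It rests on a bump construction as in Perron's method \cite{Ishii}, and on the existence theorem for martingale problems under the positive maximum principle \cite{EK}. Functions of this kind are known as barrier certificates in control theory; see \cite{PJP}, and \cite{XO} for a converse theorem in discrete time. The study of propagation through the normals to a closed set goes back to Bony \cite{Bony}. First order conditions for stochastic invariance were obtained in \cite{DF,ABI} and, for jump-diffusions with $C^{1,1}$ covariance, by Abi Jaber \cite{AJ}. Lemma \ref{lem:normal} is a local version of his necessary condition, which we prove by a deterministic argument.

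Section 2 contains the two theorems, their corollaries and examples. Section 3 collects deterministic lemmas. The theorems are proved in Section 4 and the corollaries in Section 5.

\section{Notations and results}

\subsection{L\'evy-type processes}

Let $E\subset\R^d$ be closed. For $x\in E$ we are given a vector $b(x)$, a symmetric non-negative matrix $a(x)$, and a measure $\nu_x$ on $\R^d\setminus\{0\}$ carried by $E-x$. They are measurable in $x$, and $|b(x)|+|a(x)|+\int(1\wedge|z|^2)\,\nu_x(dz)$ is locally bounded. With $\chi(z)=z\mathbf 1_{\{|z|\le1\}}$, set
\[
\LL f(x)=\tfrac12\tr\big(a(x)\nabla^2f(x)\big)+b(x)\cdot\nabla f(x)+\int\big(f(x+z)-f(x)-\chi(z)\cdot\nabla f(x)\big)\,\nu_x(dz).
\]
Let $\D$ be the space of c\`adl\`ag paths $\R_+\to E$ with the Skorokhod topology, and let $X$ be the canonical process. We assume throughout:
\begin{itemize}
\item[(H1)] $\LL f$ is bounded and continuous on $E$ for every $f\in C_c^\infty(\R^d)$.
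\item[(H2)] For every initial law, the martingale problem for $\LL$ has exactly one solution in $\D$.
\end{itemize}
This includes every conservative Feller process on $\R^d$ for which $C_c^\infty$ is a core \cite{BSW}. It also includes It\^o equations with jumps under the usual Lipschitz conditions \cite{Kur}. We write $\PP_x$ for the solution starting from $x$, and $\Supp\PP_x$ for the set of paths all of whose neighbourhoods have positive probability. The support of $\nu_x$ in $\R^d\setminus\{0\}$ is denoted by $J(x)$.

We shall work in $S=\R_+\times E$, and open subsets of $S$ are relatively open. A point of $S$ is written $y=(t,x)$, and $y+z$ means $(t,x+z)$. Let $\TT$ be the space of smooth functions on $\R^{1+d}$ which are constant outside a compact set. The symbol $\nabla$ always acts on the space variable. Put $A=\partial_t+\LL$. By (H1) and the local boundedness of the coefficients, $Af$ is bounded and continuous on $S$ for $f\in\TT$.

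\subsection{The support in the general case}

We first show that paths with finitely many jumps cannot describe the support.

\begin{example}\label{ex:counter}
Take $\zeta\in C_c^\infty((1,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[4/3,5/3]$. For $n\ge1$ put $h_n=2^{-n^2}$ and $c_n(x)=h_n\zeta(2^nx)$, and let $\mathsf N^n$ be independent Poisson processes with rates $2/h_n$. Consider on the line
\[
dX_t=dt+\sum_{n\ge1}c_n(X_{t-})\big(d\mathsf N^n_t-2h_n^{-1}dt\big),\qquad X_0=0.
\]
Since $\sum_nh_n^{-1}\|c_n^{(j)}\|_\infty^2<\infty$ for every $j\ge0$, the coefficients are smooth in the usual $L^2$ sense, and (H1), (H2) hold. We claim that a path $\phi\in\Supp\PP_0$ with finitely many jumps on bounded intervals is non-positive. The non-positive paths form a closed set and $\EE_0X_1=1$, so it follows that \emph{the paths with finitely many jumps are not dense in the support}.

To prove the claim, let $c=\sum_nc_n$, a continuous function. The property that $\Delta\phi_t\in\{0,c(\phi_{t-})\}$ for all $t$ is preserved under Skorokhod limits, so $\phi$ never jumps from $(-\infty,0]$. If $\phi_T>0$, then after its last visit to $(-\infty,0]$ before $T$, it leaves $0$ continuously. Hence, for some large $n$, there is an interval $[t_1,t_2]$ near which $\phi$ is continuous, on which it stays in the interior of $I_n=2^{-n}[4/3,5/3]$, and for which $\phi_{t_1}<\phi_{t_2}$. Any path close enough to $\phi$ stays in $I_n$ on $[t_1,t_2]$, makes no jump of size $h_n$ there, and ends higher than it starts. But in $I_n$ the process moves with velocity $-1$ between jumps of size $h_n$. This is a contradiction.
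\end{example}

A \emph{corridor} $(U_0,\dots,U_k;T)$ consists of bounded open subsets of $S$ and a time $T>0$. A path $\omega\in\D$ \emph{follows} it if there are times $0=\tau_0<\dots<\tau_{k+1}$, with $\tau_{k+1}>T$, such that
\[
(t,\omega_t)\in U_i\qquad\text{for }\tau_i\le t<\tau_{i+1},\quad 0\le i\le k.
\]
For a smooth function $f$ and $y=(t,x)\in S$, we write $p=\nabla f(y)$ and
\begin{equation}\label{eq:fichera}
\Phi_0f(y)=\partial_tf(y)+\tfrac12\tr\big(a(x)\nabla^2f(y)\big)+p\cdot b(x)-\int p\cdot\chi(z)\,\nu_x(dz).
\end{equation}
If $f(y+z)\le f(y)$ for all small $z\in J(x)$, then $p\cdot z\le C|z|^2$ for these $z$, so that $\Phi_0f(y)$ is well defined in $(-\infty,+\infty]$. For diffusions this is essentially Fichera's function \cite{OR}.

\begin{definition}
A \emph{tube} is a corridor $(G_0,\dots,G_k;T)$ of the form $G_i=\{y\in S:f_i(y)>0\}$, where $f_i\in\TT$ is negative outside a compact set, with the following property. Put $G_{k+1}=\emptyset$. At every $y=(t,x)\in S$ with $f_i(y)=0$, except when $i=k$ and $t>T$, one of the following holds:
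\begin{itemize}
\item[(T1)] $a(x)\nabla f_i(y)\ne0$;
\item[(T2)] $y+z\in G_i\cup G_{i+1}$ for some $z\in J(x)$;
\item[(T3)] (T2) fails and $\Phi_0f_i(y)>0$.
\end{itemize}
The tube \emph{starts from} $x$ if $(0,x)\in G_0$.
\end{definition}

Thus, at each boundary point, the Gaussian part is transversal, or a jump leads back in, or the motion with its jumps suppressed points inwards. Our main result is the following.

\begin{theo}\label{th:tube}
Let $x\in E$ and let $\Omega\subset\D$ be open. Then $\PP_x[\Omega]>0$ if and only if there is a tube starting from $x$ such that every path which follows it belongs to $\Omega$.
\end{theo}

So $\phi\in\Supp\PP_x$ if and only if each neighbourhood of $\phi$ contains such a tube. Introduce the cone of directions in which the noise cannot push to first order,
\[
N(x)=\{p\in\ker a(x):\ \text{for some $C$, }p\cdot z\le C|z|^2\text{ for all }z\in J(x)\}.
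\]
Condition (T3) matters only when $\nabla f_i(y)\in N(x)$. Consequently, two operators satisfying (H1) and (H2) have the same supports whenever they have the same $a(x)$, the same $J(x)$, and the same function $p\mapsto p\cdot b(x)-\int p\cdot\chi\,d\nu_x$ on $N(x)$. The laws themselves may well be mutually singular.

\subsection{Support theorem in Stroock--Varadhan form}

In this subsection and the next we also assume:
\begin{itemize}
\item[(H3)] $a$ is the restriction to $E$ of a $C^1$ map from $\R^d$ to the symmetric matrices.
\end{itemize}
Following \cite{ABI}, define the Stratonovich drift by
\[
\tilde b(x)=b(x)-\tfrac12\sum_j(\partial_{e_j}a)(x)\,e_j,
\]
where $(e_j)$ is any orthonormal basis of $\ran a(x)$. If $a=\sum_\ell\sigma_\ell\sigma_\ell^*$ with $C^1$ vector fields $\sigma_\ell$, then $\tilde b$ and $b-\frac12\sum_\ell D\sigma_\ell\,\sigma_\ell$ have the same scalar product with each $p\in\ker a(x)$, since $p\cdot\sigma_\ell(x)=0$. For $p\in N(x)$, put
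\[
H(x,p)=p\cdot\tilde b(x)-\int p\cdot\chi(z)\,\nu_x(dz)\ \in(-\infty,+\infty].
\]

\begin{definition}
A continuous field $V:S\to\R^d$ is \emph{admissible} if $p\cdot V(t,x)\le H(x,p)$ for all $(t,x)\in S$ and $p\in N(x)$. A family $\VV$ of admissible fields is \emph{complete} if, for all such $(t,x)$ and $p$,
\[
\sup_{V\in\VV}\,p\cdot V(t,x)=H(x,p).
\]
\end{definition}

An \emph{arc} is an $E$-valued solution, on a compact time interval, of
\begin{equation}\label{eq:arc}
\dot\phi_t=V(t,\phi_t)+a(\phi_t)h,\qquad V\in\VV,\quad h\in\R^d.
\end{equation}
A \emph{skeleton} is a c\`adl\`ag concatenation of arcs of positive duration, finitely many on each bounded interval, such that $\Delta\phi_s\in J(\phi_{s-})\cup\{0\}$ at the end $s$ of each arc. Let $\Sk_x(\VV)\subset\D$ be the set of skeletons on $\R_+$ starting from $x$. We say that $\VV$ has the \emph{uniqueness property} if each equation \eqref{eq:arc} has at most one forward solution from each point of $S$. This is the case if the fields are locally Lipschitz in $x$.

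\begin{theo}\label{th:skel}
Let $\VV$ be a family of admissible fields and let $x\in E$.

\smallskip\noindent{\rm(a)} If $\VV$ has the uniqueness property, then $\Sk_x(\VV)\subset\Supp\PP_x$.

\smallskip\noindent{\rm(b)} If $\VV$ is complete, then $\Supp\PP_x\subset\overline{\Sk_x(\VV)}$.

\smallskip\noindent In particular, $\Supp\PP_x=\overline{\Sk_x(\VV)}$ for every complete family of locally Lipschitz fields.
\end{theo}

Complete families are easy to write down in several situations. The state-dependent versions of the spaces used in \cite{Si03} are
\[
K(x)=\Big\{p\in\ker a(x):\int|p\cdot\chi|\,d\nu_x<\infty\Big\},\qquad L(x)=K(x)^\perp.
\]
Put $\kappa(r)=(r-1)^+\wedge1$.

\begin{coroa}
We have $\Supp\PP_x=\overline{\Sk_x(\VV)}$ for all $x$ in each of the following cases, where the fields $V_0$, $V_n$ and $Z$ are supposed locally Lipschitz on $E$.

\smallskip\noindent{\rm(a)} $\VV=V_0+\mathcal Z$, where $\mathcal Z$ is a vector space of fields with $L(x)=\ran a(x)+\{Z(x):Z\in\mathcal Z\}$, and
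\[
p\cdot V_0(x)=p\cdot\tilde b(x)-\int p\cdot\chi\,d\nu_x\qquad\text{for all }p\in K(x).
\]

\noindent{\rm(b)} Each $\nu_x$ is symmetric on the closed unit ball, and $\VV=\{V_0\}$ with $V_0(x)-\tilde b(x)\in\ran a(x)$.

\smallskip\noindent{\rm(c)} Each $J(x)$ contains arbitrarily small positive multiples of each of its points of norm at most $1$, and $\VV=\{V_n:n\ge1\}$ with
\[
V_n(x)-\tilde b(x)+\int\kappa(n|z|)\chi(z)\,\nu_x(dz)\in\ran a(x).
\]
\end{coroa}

Case (b) contains the classical theorem for diffusions. It asks nothing more of the kernel, and $L(x)$ may be arbitrarily irregular.

\begin{example}[L\'evy-driven equations]
Let $\mu$ be a Poisson measure with intensity $dt\,n(du)$, where $n$ is any L\'evy measure on $\R^m$, and let $\mathsf B$ be an independent Brownian motion. Consider on $\R^d$
\[
dX_t=\beta(X_t)\,dt+\sigma(X_t)\circ d\mathsf B_t+\int_{|u|\le1}c(X_{t-},u)\,\tilde\mu(dt,du)+\int_{|u|>1}c(X_{t-},u)\,\mu(dt,du),
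\]
where $c$ is continuous in $x$ and is given by \eqref{eq:lin} for $|u|\le1$. Suppose that $\sigma$ is $C^1$ and that $\beta$, $\gamma$, $\sigma$ and $\sum D\sigma_\ell\,\sigma_\ell$ are Lipschitz. Suppose also that $|r(0,u)|$ and the Lipschitz constant of $r(\cdot,u)$ are at most $\rho(u)$, with $\int_{|u|\le1}(\rho+\rho^2)\,dn<\infty$. Then (H1)--(H3) hold.

Let $K=\{\ell:\int_{|u|\le1}|\ell\cdot u|\,n(du)<\infty\}$ and $L=K^\perp$, and let $u_K$ be the projection of $u$ on $K$. The kernel $\nu_x$ is the image of $n$ under $c(x,\cdot)$. So $p\in K(x)$ if and only if $\sigma(x)^*p=0$ and $\gamma(x)^*p\in K$. Corollary A(a) applies with $\mathcal Z=\{\gamma v:v\in L\}$ and
\[
V_0(x)=\beta(x)-\int_{|u|\le1}\big(\gamma(x)u_K+r(x,u)\big)\,n(du).
\]
The fields $V_0+\sigma h_t+\gamma v_t$, with $h$ and $v$ continuous and $v_t\in L$, are admissible as well. The support is therefore the closure of the set of paths which make finitely many jumps on bounded intervals, each in $J(\phi_{t-})$, and otherwise solve
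\[
\dot\phi_t=V_0(\phi_t)+\sigma(\phi_t)h_t+\gamma(\phi_t)v_t,
\]
with piecewise continuous controls $h$ and $v$, $v_t\in L$. For $\sigma=0$ this is the description in \cite{Kul}.

A Marcus equation with bounded $C^2$ fields $\gamma$ having bounded derivatives, driven by a L\'evy process with triplet $(\alpha,Q,n)$, is of this type with $\rho(u)=C|u|^2$. The control system becomes $\dot\phi_t=\gamma(\phi_t)(\alpha-\int_{|u|\le1}u_K\,n(du)+v_t)$, with $v_t\in L+\ran Q$. This extends the description in \cite[Corollary B]{Si03} to all L\'evy processes, in the ordinary Skorokhod topology.
\end{example}

\begin{example}[Stable-like processes]
Suppose that $a=0$ and that, for Borel subsets $C$ of the unit ball,
\[
\nu_x(C)=\int_{\mathbb S^{d-1}}\lambda_x(d\xi)\int_0^1\mathbf 1_C(r\xi)\,\frac{dr}{r^{1+\alpha(x)}}.
\]
Assume that $b$, $\alpha$ and $m(x)=\int\xi\,\lambda_x(d\xi)$ are locally Lipschitz. Then Corollary A(c) applies with
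\[
V_n(x)=b(x)-m(x)\int_0^1\kappa(nr)\,r^{-\alpha(x)}dr.
\]
The spectral measures may be degenerate. The index may cross the value $1$, where the generalized drift blows up. For instance, (H1) and (H2) hold if $b$ and $\alpha$ are Lipschitz, $\alpha$ takes its values in a compact subset of $(0,2)$, $\lambda_x=\alpha(x)\lambda$ for a fixed finite measure $\lambda$, and there are no larger jumps. Indeed, the process then solves a Lipschitz It\^o equation with jump coefficient $s^{1/\alpha(x)}\xi$ and intensity $s^{-2}ds\,\lambda(d\xi)$ on $(0,1]\times\mathbb S^{d-1}$.
\end{example}

\begin{example}[Affine processes]
A conservative affine process on $E=\R_+^m\times\R^n$ satisfies (H1)--(H3) by \cite[Theorem 2.7]{DFS}. Put $\ell_0=1$ and $\ell_i(x)=x_i$ for $1\le i\le m$. Then $b$ is affine, $a=\sum\ell_ia_i$ with $a_i\ge0$, and $\nu_x=\sum\ell_i(x)\nu_i$. Let $p\in\ker a(x)$ and $e\in\ran a(x)$. If $x_i>0$ then $a_ip=0$. If $x_i=0$ then $a(x)_{ii}=0$, so the $i$-th coordinate of $e$ vanishes. Hence $p\cdot\tilde b=p\cdot b$.

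Let $K_i$ and $L_i$ be the spaces $K$ and $L$ attached to $\nu_i$. By Corollary A(a), the support is the closure of the set of paths which make finitely many jumps on bounded intervals, each in $J(\phi_{t-})$, and otherwise solve
\[
\dot\phi_t=b(\phi_t)+a(\phi_t)h_t+\sum_{i=0}^m\ell_i(\phi_t)\Big(v^i_t-\int_{|z|\le1}z_{K_i}\,\nu_i(dz)\Big),
\]
with piecewise constant controls $h_t\in\R^d$ and $v^i_t\in L_i$.
\end{example}

\begin{remarks}
(a) At a single point, the velocities described in Corollary A(a) always exist and realize $H(x,\cdot)$ as a supremum. Completeness is thus only a condition of regularity in $x$. By Example \ref{ex:counter}, a complete family need not exist.

(b) The uniqueness property cannot be dropped. In Example \ref{ex:counter}, remove the first term $dt$, take $\zeta$ smooth, positive on $(1/2,2)$ and zero elsewhere, put $c_n(x)=-h_n\zeta(2^nx)$, and use compensated Poisson processes with rates $2^{-n/2}/h_n$. The single field $V(x)=\sum2^{-n/2}\zeta(2^nx)$ forms a complete family and is comparable to $\sqrt x$ as $x\downarrow0$. Some skeletons leave the origin, whereas the process stays there.

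(c) All our results concern the Skorokhod topology. We make no claim about the finer $p$-Skorokhod topology of \cite{Si03}.
\end{remarks}

\subsection{The strong maximum principle}

Let $O\subset S$ be open and $y_0=(t_0,x_0)\in O$. Denote by $R(y_0,O)$ the set consisting of $y_0$ and of the points $(t,\phi_t)$, where $\phi$ is a skeleton on $[t_0,t]$ starting from $x_0$ whose arcs have their graphs in $O$. A final jump may leave $O$.

A bounded upper semicontinuous function $u$ on $S$ is a \emph{subsolution} in $O$ if $Af(y)\ge0$ whenever $f\in\TT$ and $u-f$ attains its maximum over $S$ at $y\in O$. Sufficient conditions for the propagation of maxima under integro-differential operators can be found in \cite{Cio}. In our linear setting the propagation set can be identified exactly.

\begin{corob}
Let $\VV$ be a complete family with the uniqueness property. If a subsolution in $O$ attains its maximum over $S$ at $y_0\in O$, then it is constant on $\overline{R(y_0,O)}$. The indicator function of $\overline{R(y_0,O)}$ is itself a subsolution in $O$, so this set cannot be enlarged.
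\end{corob}

\section{Some deterministic lemmas}

We fix a smooth, convex, non-decreasing function $\Psi:\R\to\R_+$ which vanishes exactly on $(-\infty,0]$. Convexity, applied to the Gaussian term and to the jump term, gives
\begin{equation}\label{eq:convex}
A(\Psi\circ f)\ge(\Psi'\circ f)\,Af,\qquad f\in\TT.
\end{equation}
The first lemma is a form of Hopf's barrier argument. It expresses the boundary conditions of a tube through the generator.

\begin{lemma}\label{lem:hopf}
For $f\in\TT$ and $y=(t,x)\in S$, the sequence $n^{-1}e^{-nf(y)}A(e^{nf})(y)$ is non-decreasing and is at least $Af(y)$. Its limit $\Phi f(y)$ is $+\infty$ if $a(x)\nabla f(y)\ne0$, or if $f(y+z)>f(y)$ for some $z\in J(x)$. Otherwise $\Phi f(y)=\Phi_0f(y)$.
\end{lemma}

\begin{proof}
With $p=\nabla f(y)$ and $\delta(z)=f(y+z)-f(y)$, the $n$-th term equals
\[
\partial_tf+\tfrac12\tr(a\nabla^2f)+p\cdot b+\tfrac n2\,p\cdot ap+\int\Big(\frac{e^{n\delta(z)}-1}{n}-p\cdot\chi(z)\Big)\nu_x(dz).
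\]
The quantity $(e^{n\delta}-1)/n$ is at least $\delta$. It increases to $+\infty$ if $\delta>0$, and to $0$ if $\delta\le0$. Since $\delta-p\cdot\chi$ is integrable, monotone convergence applies.
\end{proof}

For an open set $G\subset S$, put
\[
\Pre(G)=\{y=(t,x)\in S:\ y+z\in G\text{ for some }z\in J(x)\}.
\]
Note that $y\in\Pre(G)$ if and only if $\nu_x\{z:y+z\in G\}>0$.

\begin{lemma}\label{lem:pre}
The set $\Pre(G)$ is open.
\end{lemma}

\begin{proof}
Let $y+z\in G$ with $z\in J(x)$. Choose $\psi\ge0$ in $C_c^\infty(\R^{1+d})$, positive at $y+z$, vanishing near $y$, and with $S\cap\supp\psi\subset G$. For $y'=(t',x')$ near $y$ we have $A\psi(y')=\int\psi(y'+z')\,\nu_{x'}(dz')$. This is continuous in $y'$ and positive at $y$.
\end{proof}

\begin{definition}
A closed set $F\subset S$ is \emph{viable at} $y\in F$ if $Af(y)\le0$ for every $f\in\TT$ with $f(y)=\max_Ff$. It is \emph{viable in} an open set $O\subset S$ if it is viable at every point of $F\cap O$.
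\end{definition}

The set $S$ is viable at each of its points. To see this, differentiate $s\mapsto\EE_xf(t+s,X_s)$ at $s=0$.

To check viability at $y$, it is enough to consider \emph{normalized} functions. By this we mean that $f(y)=0$, that $f<0$ on $F\setminus\{y\}$, and that $f$ is a negative constant outside a compact set. Indeed, let $f(y)=\max_Ff=0$. Take $\zeta_r\in C_c^\infty$ with values in $[0,1]$ and equal to $1$ on the ball of radius $r$ around $y$. Take $\psi\in\TT$ vanishing at $y$ and positive elsewhere. Then $\zeta_rf-\ee\psi$ is normalized, and $A(\zeta_rf-\ee\psi)(y)\to Af(y)$ as $r\to\infty$ and $\ee\to0$.

\begin{lemma}\label{lem:local}
Let $F$ be viable at $y=(t,x)$. Then $y+J(x)\subset F$. If $f$ is smooth and $f|_F$ has a local maximum at $y$, then $a(x)\nabla f(y)=0$ and $\Phi_0f(y)\le0$.
\end{lemma}

\begin{proof}
If $f\in\TT$ and $f(y)=\max_Ff$, then each $e^{nf}$ also has its maximum over $F$ at $y$. Hence $\Phi f(y)\le0$. Taking for $f$ a non-negative bump which vanishes on $F$, we get the first assertion from Lemma \ref{lem:hopf}. For the second, subtract $f(y)$ from $f$ and multiply by a cut-off function. This makes the maximum global without changing the derivatives at $y$.
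\end{proof}

A vector $\xi$ is a \emph{proximal normal} to a closed set $F$ at $y\in F$ if, for some $C$, we have $\xi\cdot(y'-y)\le C|y'-y|^2$ for all $y'\in F$. We shall use Nagumo's theorem in the following form; see \cite[Chapter 4, Section 2]{CLSW}. \emph{Let $Z$ be a continuous vector field on a relative neighbourhood of $y$ in $F$. Suppose that $\xi\cdot Z(y')\le0$ for every $y'$ in this neighbourhood and every proximal normal $\xi$ at $y'$. Then $Z$ has an $F$-valued integral curve starting from $y$, on some time interval $[0,\ee]$.}

\begin{lemma}\label{lem:normal}
Assume {\rm(H3)}, and let $F$ be viable in $O$. If $(q,p)\in\R\times\R^d$ is a proximal normal to $F$ at $y=(t,x)\in F\cap O$, then
\[
p\in N(x)\qquad\text{and}\qquad q+H(x,p)\le0.
\]
Consequently, if $V$ is admissible and $h\in\R^d$, equation \eqref{eq:arc} has a local forward solution with graph in $F$ from every point of $F\cap O$.
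\end{lemma}

\begin{proof}
For $(t',x')\in F$ we have
\begin{equation}\label{eq:prox}
q(t'-t)+p\cdot(x'-x)\le C|t'-t|^2+C|x'-x|^2.
\end{equation}
Lemma \ref{lem:local} gives $a(x)p=0$, and $p\cdot z\le C|z|^2$ on $J(x)$. So $p\in N(x)$.

This holds at every point of $F\cap O$. Hence each $C^1$ field $(0,a(\cdot)h)$ is orthogonal to all proximal normals there. By Nagumo's theorem and uniqueness, its integral curves issued from $F$ remain in $F$ as long as they stay close to $y$.

We use these curves to improve \eqref{eq:prox}. Let $\Pi$ be the orthogonal projection on $\ran a(x)$, and let $a^+$ be the pseudo-inverse of $a(x)$. For $x'=x+w$ near $x$, let $\pi(x')$ be the position at time $1$ of the integral curve of $-a(\cdot)a^+w$ starting from $x'$. As $a$ is $C^1$, Taylor's formula gives
\[
\pi(x')-x=w-\Pi w-(\partial_wa)(x)\,a^+w+\tfrac12(\partial_{\Pi w}a)(x)\,a^+w+o(|w|^2).
\]
If $(t',x')\in F$ is close to $y$, then $(t',\pi(x'))\in F$. We apply \eqref{eq:prox} to this point and use $p\cdot\Pi w=0$. This yields
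\[
q(t'-t)-C|t'-t|^2+p\cdot w+Q(w)\le o(|w|^2),
\]
where $Q$ is the quadratic form
\[
Q(w)=-p\cdot(\partial_wa)(x)\,a^+w+\tfrac12\,p\cdot(\partial_{\Pi w}a)(x)\,a^+w-C|w-\Pi w|^2.
\]
Write $a(x)=\sum_j\mu_je_je_j^*$ with $\mu_j>0$ and $(e_j)$ orthonormal. Then
\[
\tfrac12\tr\big(a(x)\nabla^2Q\big)=\sum_jQ(\sqrt{\mu_j}\,e_j)=-\tfrac12\sum_jp\cdot(\partial_{e_j}a)(x)\,e_j=p\cdot\big(\tilde b(x)-b(x)\big).
\]
For every $\ee>0$, the polynomial $q(t'-t)-C|t'-t|^2+p\cdot w+Q(w)-\ee|w|^2$ has a local maximum on $F$ at $y$. Lemma \ref{lem:local} gives $q+H(x,p)\le\ee\tr a(x)$, and we let $\ee\to0$.

Finally, $q+p\cdot(V(y)+a(x)h)\le q+H(x,p)\le0$. So Nagumo's theorem applies to the field $(1,V+ah)$.
\end{proof}

\begin{lemma}\label{lem:reach}
Assume {\rm(H3)}. Let $\VV$ be a family of admissible fields, let $y_0\in O$, and write $R=R(y_0,O)$.

\smallskip\noindent{\rm(a)} If $\VV$ has the uniqueness property, then every closed set $F\ni y_0$ which is viable in $O$ contains $R$.

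\smallskip\noindent{\rm(b)} If $\VV$ is complete, then $\overline R$ is viable in $O$.
\end{lemma}

\begin{proof}
(a) Consider an arc which starts in $F$ and has its graph in $O$. By Lemma \ref{lem:normal} and uniqueness, it cannot leave the closed set $F$. By Lemma \ref{lem:local}, jumps from $F\cap O$ land in $F$.

(b) Let $y=(t,x)\in\overline R\cap O$, and let $f\in\TT$ satisfy $f(y)=\max_{\overline R}f$. Put $p=\nabla f(y)$. Lemma \ref{lem:normal}, applied to $F=S$, shows that arcs exist from every point. They can be continued until they leave a given compact neighbourhood of $y$ contained in $O$. Choose $y_n\in R\cap O$ tending to $y$. After appending a very short arc, we may suppose that $y_n$ is the endpoint of an arc. We now use the three available moves.

\emph{Drift.} Fix $V\in\VV$ and $h\in\R^d$. For large $n$, equation \eqref{eq:arc} has a solution from $y_n$ whose graph lies in $O$, hence in $R$, for a duration independent of $n$. By the Arzel\`a--Ascoli theorem there is a solution from $y$ with graph in $\overline R$. Therefore $\partial_tf(y)+p\cdot(V(y)+a(x)h)\le0$. Since $h$ is arbitrary,
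\begin{equation}\label{eq:drift}
a(x)p=0,\qquad\partial_tf(y)+p\cdot V(y)\le0\quad\text{for all }V\in\VV.
\end{equation}

\emph{Gaussian directions.} Write $a(x)=\sum_j\mu_je_je_j^*$ as before. Run \eqref{eq:arc} from $y_n$ with $h=ne_j$ for a duration $\ee/n$, where $\ee$ is small and fixed. After rescaling time, these arcs converge to the integral curve $(t,\gamma_j(s))$, $0\le s\le\ee$, of the field $(0,a(\cdot)e_j)$ starting from $y$. This curve thus lies in $\overline R$. The $C^2$ function $s\mapsto f(t,\gamma_j(s))$ has a maximum at $0$, where its derivative vanishes. Hence
\[
\mu_j^2\,e_j\cdot\nabla^2f(y)e_j+\mu_j\,p\cdot(\partial_{e_j}a)(x)\,e_j\le0.
\]
Dividing by $2\mu_j$ and summing, we obtain
\begin{equation}\label{eq:trace}
\tfrac12\tr\big(a(x)\nabla^2f(y)\big)\le p\cdot\big(\tilde b(x)-b(x)\big).
\end{equation}

\emph{Jumps.} Let $z\in J(x)$ and let $G$ be an open neighbourhood of $y+z$. By Lemma \ref{lem:pre}, $y_n\in\Pre(G)$ for large $n$, so $R$ meets $G$. Thus $y+z\in\overline R$ and $f(y+z)\le f(y)$. In particular $p\in N(x)$.

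By completeness, \eqref{eq:drift} gives $\partial_tf(y)+H(x,p)\le0$. Together with \eqref{eq:trace} and Lemma \ref{lem:hopf}, this yields $Af(y)\le\Phi_0f(y)\le0$.
\end{proof}

The last lemma relates corridors to the Skorokhod topology. A path follows a corridor \emph{strictly} if the times $\tau_i$ can be chosen so that, in addition, it jumps at $\tau_1,\dots,\tau_k$ and the closure of its graph over $[\tau_i,\tau_{i+1})$ lies in $U_i$ for each $i$.

\begin{lemma}\label{lem:corridor}
Let $\Omega$ be a neighbourhood of $\phi\in\D$. There is a corridor such that all paths following it belong to $\Omega$, and all paths close enough to $\phi$ follow it strictly.
\end{lemma}

\begin{proof}
Let $\Omega(T,\ee)$ be the set of paths $\omega$ for which there is an increasing homeomorphism $\lambda$ of $\R_+$ with $\sup_t|\lambda(t)-t|\le\ee$ and $\sup_{t\le T}|\omega_t-\phi_{\lambda(t)}|\le\ee$. These sets form a base of neighbourhoods of $\phi$ by \cite[Theorem VI.1.14]{JS}. Choose $\ee<1$ and a continuity point $T$ of $\phi$ such that $\Omega(T,2\ee)\subset\Omega$.

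Let $t_1<\dots<t_k$ be the times in $(0,T)$ at which $|\Delta\phi|\ge\ee$. Put $t_0=0$, and choose $t_{k+1}>T$ so that there is no such jump in $[T,t_{k+1})$. Take $\delta<\ee$ smaller than half of each gap in the sequence $t_0,\dots,t_k,T,t_{k+1}$. Decreasing $\delta$, we may assume that $|\phi_s-\phi_{s'}|<\ee$ whenever $s,s'$ lie in the same interval $[t_i,t_{i+1})$ and $|s-s'|\le2\delta$. Define
\[
U_i=\{(t,x)\in S:\ |t-s|<\delta\text{ and }|x-\phi_s|<\ee\text{ for some }s\in[t_i,t_{i+1})\}.
\]

If $\omega$ follows $(U_0,\dots,U_k;T)$, then $|\tau_i-t_i|\le\delta$ for $i\le k$. Let $\lambda$ be piecewise linear, with $\lambda(\tau_i)=t_i$ for $i\le k$ and $\lambda(t)=t$ for $t\ge T$. For $t\le T$ in $[\tau_i,\tau_{i+1})$, the time $\lambda(t)$ lies in $[t_i,t_{i+1})$. It is within $2\delta$ of the time $s$ provided by the definition of $U_i$. Hence $|\omega_t-\phi_{\lambda(t)}|\le2\ee$, and $\omega\in\Omega$.

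Conversely, any $\omega\in\Omega(t_{k+1}+1,\delta/3)$ follows the corridor strictly, with $\tau_i=\lambda^{-1}(t_i)$.
\end{proof}

\section{Proof of the Theorems}

For $y=(t,x)\in S$, let $\PP_y$ be the law of $Y_s=(t+s,X_s)$ under $\PP_x$. We use the usual augmentation of the filtration. The martingale problem for $A$ is well posed, since the first coordinate of any solution moves at unit speed and the second solves the problem for $\LL$. So $Y$ is strong Markov \cite[Theorem 4.4.2]{EK}. The compensator of its jump measure is $ds\,\nu_{X_s}(dz)$ by \cite[Theorem II.2.42]{JS}. For an open set $O\subset S$, put
\[
\tau_O=\inf\{s\ge0:\ Y_s\notin O\text{ or }Y_{s-}\notin O\}.
\]

\subsection{The process does not leave a viable set}

The next lemma is the place where uniqueness in law is essential.

\begin{lemma}\label{lem:viable}
If $F$ is viable in $O$ and $y\in F\cap O$, then $\PP_y$-a.s.\ $Y_s\in F$ for all $s<\tau_O$.
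\end{lemma}

\begin{proof}
We use three results from \cite{EK}.
\begin{itemize}
\item[(i)] If $F$ is locally compact and separable, a densely defined operator on $C_0(F)$ which satisfies the positive maximum principle has a c\`adl\`ag solution to its martingale problem in the one-point compactification of $F$, for any initial law (Theorem 4.5.4).
\item[(ii)] This solution has its paths in $\D(\R_+,F)$ if it starts in $F$ and $(\mathbf 1_F,0)$ is a bounded pointwise limit of elements of the graph of the operator (Theorem 4.3.8).
\item[(iii)] If a martingale problem is well posed, then the problem stopped at $\tau_{O'}$ has a unique solution, for every open set $O'$ (Theorem 4.6.1).
\end{itemize}
Let $O'\ni y$ be open, with compact closure in $O$. Let $\theta\ge0$ be continuous, with compact support in $O$, and equal to $1$ on $O'$. By viability, the map $f|_F\mapsto(\theta Af)|_F$, for $f\in C_c^\infty(\R^{1+d})$, is well defined and satisfies the positive maximum principle. Its domain is dense in $C_0(F)$, and its range lies in $C_0(F)$.

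Let $\zeta_r$ be cut-off functions with values in $[0,1]$ and equal to $1$ on the ball of radius $r$. On $\supp\theta$, for large $r$, we have $|A\zeta_r|\le\nu_x\{|z|>r/2\}$. So $\theta A\zeta_r\to0$ boundedly and pointwise. By (i) and (ii), there is an $F$-valued solution for $\theta A$ starting from $y$.

Stopped at $\tau_{O'}$, this solution solves the stopped problem for $A$. By (iii) it has the law of $Y$ stopped at $\tau_{O'}$. It remains to let $O'$ increase to $O$.
\end{proof}

\subsection{Reaching a target}

Let $U$ and $B$ be open subsets of $S$, with $U$ bounded. Define
\[
W(U,B)=\{y\in U:\ \PP_y[Y_s\in B\text{ for some }s<\tau_U]>0\}.
\]
Let $\CC(U,B)$ be the set of non-negative $g\in C_c^\infty(\R^{1+d})$ such that $S\cap\supp g\subset U$ and, for some constant $C\ge0$,
\[
Ag\ge-Cg\qquad\text{on }S\setminus B.
\]
This is a convex cone.

\begin{proposition}\label{prop:key}
The set $W=W(U,B)$ is the union of the sets $\{y\in S:g(y)>0\}$, $g\in\CC(U,B)$. In particular it is open. Moreover, $S\setminus W$ is viable in $U$.
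\end{proposition}

\begin{proof}
Denote the union by $W'$. Since $\CC(U,B)$ is stable under sums, for every compact subset of $W'$ it contains a function which is positive on that subset. Also $B\cap U\subset W'$. Indeed, a non-negative bump $g$ supported in $B\cap U$ has a minimum at each point of $S\setminus B$, so $Ag\ge0$ there.

\emph{Step 1: $W'\subset W$.} Suppose that $g\in\CC(U,B)$, $g(y)>0$ and $y\notin W$. Let $\rho$ be the first time at which $g(Y_s)=0$. It is bounded, $g(Y_\rho)=0$, and $\rho\le\tau_U$. Since $y\notin W$, the process a.s.\ avoids $B$ before $\rho$. So $e^{Cs}g(Y_s)$, stopped at $\rho$, is a submartingale. This gives $g(y)\le0$, a contradiction.

\emph{Step 2: $F=S\setminus W'$ is viable in $U$.} Otherwise there are $y\in F\cap U$ and a normalized function $f$ with $Af(y)>0$. Let $D\subset U$ be an open neighbourhood of $y$ on which $Af>0$. For small $\ee>0$, the set $\{f\ge-\ee\}$ is compact. As $f<0$ on $F\setminus\{y\}$, we may also assume that the compact set
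\[
\KK=(S\cap\{f\ge-\ee\})\setminus D
\]
does not meet $F$. Choose $g_0\in\CC(U,B)$ positive on $\KK$, and put $g_1=\Psi(f+\ee)$.

Then $g_1\in C_c^\infty$, and $S\cap\supp g_1\subset D\cup\KK\subset U$. By \eqref{eq:convex}, $Ag_1\ge0$ on $S\setminus\KK$, because at such points either $Af>0$ or $\Psi'(f+\ee)=0$. On $\KK$, the function $Ag_1$ is bounded and $g_0$ is bounded away from zero. Hence $Ag_1\ge-C'g_0$ on all of $S$, for some $C'$. It follows that $g_0+g_1\in\CC(U,B)$. But $g_1(y)>0$, which contradicts $y\notin W'$.

\emph{Step 3: $W\subset W'$.} Let $y\in U\setminus W'$. By Step 2 and Lemma \ref{lem:viable}, the process a.s.\ avoids $W'$ before $\tau_U$. Since $B\cap U\subset W'$, we get $y\notin W$.
\end{proof}

\subsection{Following a corridor}

Given a corridor $(U_0,\dots,U_k;T)$, define by backward induction
\begin{equation}\label{eq:back}
B_k=\{(t,x)\in S:t>T\},\qquad W_i=W(U_i,B_i),\qquad B_{i-1}=\Pre(W_i).
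\end{equation}
All these sets are open, by Lemma \ref{lem:pre} and Proposition \ref{prop:key}.

\begin{proposition}\label{prop:corridor}
Under $\PP_x$, the path $X$ follows the corridor strictly with positive probability if and only if $(0,x)\in W_0$.
\end{proposition}

\begin{proof}
Let $\Gamma_i$ be the event that there are times $0=\tau_i<\dots<\tau_{k+1}$ such that $Y_{\tau_{k+1}}\in B_k$, $Y$ jumps at $\tau_{i+1},\dots,\tau_k$, and the closure of $Y([\tau_j,\tau_{j+1}))$ lies in $U_j$ for $i\le j\le k$. We show by backward induction that $\PP_y[\Gamma_i]>0$ if and only if $y\in W_i$. For $i=k$ this is the definition of $W_k$.

Let $i<k$. Let $\Theta$ be the set of jump times $s$ such that the closure of $Y([0,s))$ lies in $U_i$. Then $\Gamma_i$ occurs if and only if the shifted path $Y_{s+\cdot}$ is in $\Gamma_{i+1}$ for some $s\in\Theta$. The jump times are exhausted by a sequence of stopping times. So, by the strong Markov property and the induction hypothesis, $\PP_y[\Gamma_i]>0$ if and only if, with positive probability, $Y_s\in W_{i+1}$ for some $s\in\Theta$.

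The condition that the closure of $Y([0,s))$ lies in $U_i$ is predictable. It differs from the condition $s<\tau_{U_i}$ for at most one $s$. The expected number of $s\in\Theta$ with $Y_s\in W_{i+1}$ is therefore
\[
\EE_y\int_0^{\tau_{U_i}}\nu_{X_s}\{z:Y_s+z\in W_{i+1}\}\,ds.
\]
The integrand is positive exactly when $Y_s\in B_i$. Since $B_i$ is open and $Y$ is right-continuous, the expectation is positive if and only if $y\in W(U_i,B_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:tube}}

\emph{Sufficiency.} Let $(G_0,\dots,G_k;T)$ be a tube starting from $x$, and apply \eqref{eq:back} with $U_i=G_i$. By Proposition \ref{prop:corridor}, it is enough to prove that $W_i=G_i$ for all $i$. We argue by backward induction, so that $B_i=\Pre(G_{i+1})$ if $i<k$.

By Lemma \ref{lem:hopf} and the definition of a tube, $\Phi f_i>0$ on the compact set $(S\cap\{f_i=0\})\setminus B_i$. The open sets $\{y\in S:A(e^{nf_i})(y)>0\}$ increase with $n$ and cover this compact set. So there are $n$ and $\ee_0>0$ such that
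\[
A(e^{nf_i})>0\qquad\text{on }(S\cap\{0\le f_i\le\ee_0\})\setminus B_i.
\]
For $0<\ee<\ee_0$, put $g=\Psi(e^{nf_i}-e^{n\ee})$. By \eqref{eq:convex}, $Ag\ge0$ on $(S\cap\{f_i\le\ee_0\})\setminus B_i$. On $\{f_i\ge\ee_0\}$, the function $g$ is bounded away from zero. Hence $g\in\CC(G_i,B_i)$, and $S\cap\{f_i>\ee\}\subset W_i$ by Proposition \ref{prop:key}. Letting $\ee\to0$ gives $W_i=G_i$.

\medskip
\noindent\emph{Necessity.} If $\PP_x[\Omega]>0$, then $\Omega$ contains some $\phi\in\Supp\PP_x$. Let $(U_0,\dots,U_k;T)$ be the corridor given by Lemma \ref{lem:corridor}. It is followed strictly with positive probability, so $(0,x)\in W_0$. We construct a tube with $G_i\subset U_i$ by forward induction, starting from $\KK_0=\{(0,x)\}$.

Suppose that a compact set $\KK_i\subset W_i$ is given. By Proposition \ref{prop:key}, some $g\in\CC(U_i,B_i)$ is positive on $\KK_i$. Let $C$ be its constant, and put
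\[
f_i=e^{(C+1)t}g-\ee,
\]
with $\ee>0$ so small that $f_i>0$ on $\KK_i$. Then $\KK_i\subset G_i\subset U_i$. On $(S\cap\{f_i=0\})\setminus B_i$ we have $Af_i\ge e^{(C+1)t}g=\ee$. So the compact set
\[
\Sigma_i=\{y\in S:\ f_i(y)=0,\ Af_i(y)\le0\}
\]
is contained in $B_i$. At the other zeros of $f_i$ in $S$ we have $\Phi f_i\ge Af_i>0$, so that one of (T1)--(T3) holds.

If $i=k$, the points of $\Sigma_k$ have $t>T$ and we are done. If $i<k$, then $B_i$ is the union of the open sets $\Pre(G)$, as $G$ runs over an increasing sequence of open sets with compact closures exhausting $W_{i+1}$. One of them contains $\Sigma_i$, and we take $\KK_{i+1}=\overline G$. The next step gives $G_{i+1}\supset G$, so (T2) holds on $\Sigma_i$.

Every path following the resulting tube follows the corridor, and hence belongs to $\Omega$. \qed

\subsection{Proof of Theorem \ref{th:skel}}

(a) Let $\phi\in\Sk_x(\VV)$ and let $\Omega$ be a neighbourhood of $\phi$. Take the corridor of Lemma \ref{lem:corridor}. The path $\phi$ itself follows it strictly, with times $\tau_i$. We show by backward induction that $y_i=(\tau_i,\phi_{\tau_i})$ lies in $W_i$.

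Consider the point $y'=(\tau_{i+1},\phi_{\tau_{i+1}-})$ of $U_i$. It belongs to $B_i$. For $i=k$ this holds because $\tau_{k+1}>T$. For $i<k$ it holds because the jump at $\tau_{i+1}$ leads to $y_{i+1}\in W_{i+1}$. Hence $y'\in B_i\cap U_i\subset W_i$. Moreover $y'\in R(y_i,U_i)$. If $y_i$ were in $S\setminus W_i$, which is viable in $U_i$ by Proposition \ref{prop:key}, then Lemma \ref{lem:reach}(a) would give $y'\notin W_i$. So $y_i\in W_i$.

In particular $(0,x)\in W_0$, and Proposition \ref{prop:corridor} yields $\PP_x[\Omega]>0$.

\medskip
\noindent(b) Let $y\in W(U,B)$. By Lemmas \ref{lem:reach}(b) and \ref{lem:viable}, the process started from $y$ stays in $\overline{R(y,U)}$ before $\tau_U$. So this set meets the open set $B\cap U$, and then so does $R(y,U)$. After appending a short arc, we obtain a skeleton from $y$, with graph in $U$, whose last arc ends in $B$.

Now let $\Omega$ be a neighbourhood of $\phi\in\Supp\PP_x$, and take the corridor of Lemma \ref{lem:corridor}. By Proposition \ref{prop:corridor}, $(0,x)\in W_0$. We can thus go by a skeleton inside $U_0$ to $B_0$, jump into $W_1$, go inside $U_1$ to $B_1$, and so on. The skeleton obtained in this way follows the corridor up to a time larger than $T$.

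It can be extended to $\R_+$. Indeed, every $(t,x')\in S$ belongs to $W(U,\{t'>t+1\})$ when $U$ is large enough, so a skeleton of duration at least $1$ starts from every point. Hence $\Omega$ meets $\Sk_x(\VV)$. \qed

\section{Proof of the Corollaries}

\subsection{Proof of Corollary A}

By Theorem \ref{th:skel}, it suffices to check that $\sup_{V\in\VV}p\cdot V(x)=H(x,p)$ for $p\in N(x)$. This identity gives both admissibility and completeness. Recall that $p$ is orthogonal to $\ran a(x)$ and that $(p\cdot\chi)^+$ is $\nu_x$-integrable.

(a) If $p\in K(x)$, then $p\cdot V(x)=H(x,p)$ for every $V\in\VV$. If $p\notin K(x)$, then $H(x,p)=+\infty$. In that case $p$ is not orthogonal to $L(x)$, so $p\cdot Z(x)\ne0$ for some $Z\in\mathcal Z$. The supremum is then infinite as well.

(b) By symmetry, $p\cdot\chi$ is integrable and has integral zero. Hence $H(x,p)=p\cdot V_0(x)$.

(c) Let $z\in J(x)$ with $|z|\le1$. Then $\theta\,p\cdot z\le C\theta^2|z|^2$ for arbitrarily small $\theta>0$, so $p\cdot z\le0$. By monotone convergence, $p\cdot V_n(x)$ increases to $H(x,p)$. \qed

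\subsection{Proof of Corollary B}

Write $R=R(y_0,O)$. Let $u$ be a subsolution with $u(y_0)=\max_Su=0$, and let $F=\{u=0\}$, a closed set. We claim that $F$ is viable in $O$.

Take $y\in F\cap O$ and a normalized function $f$. The function $nu+f$ vanishes at $y$ and is negative outside the compact set $\{f\ge0\}$. It therefore attains its maximum over $S$ at a point $y_n$ with $f(y_n)\ge0$ and $u(y_n)\ge-\|f\|_\infty/n$. Any limit point of $(y_n)$ lies in $F\cap\{f\ge0\}=\{y\}$. So $y_n\to y$, and $y_n\in O$ for large $n$. The subsolution property, applied to $-f/n$, gives $Af(y_n)\le0$. Hence $Af(y)\le0$, which proves the claim. By Lemma \ref{lem:reach}(a), $\overline R\subset F$.

Suppose finally that $\mathbf 1_{\overline R}-f$ attains its maximum over $S$ at $y\in O$. If $y\in\overline R$, then $-f$ attains its maximum over $\overline R$ at $y$, and $\overline R$ is viable at $y$ by Lemma \ref{lem:reach}(b). If $y\notin\overline R$, then $-f$ attains its maximum over $S$ at $y$, and $S$ is viable at $y$. In both cases $Af(y)\ge0$. \qed

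\end{document}
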